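\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bE}{\overline{\cE}}
\newcommand{\bM}{\overline{\cM}}
\newcommand{\bZ}{\overline Z}
\newcommand{\bV}{\overline V}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
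\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}

\begin{document}
\title[Surfaces with $p_g=0$ and $K^2=3$]{Rationality and stable degenerations of a family of surfaces with $p_g=0$ and $K^2=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cE$ be the set of surfaces of general type with $p_g=0$ and $K^2=3$ whose bicanonical map is composed with an involution with Enriques quotient. Mendes Lopes and Pardini proved that the closure of $\cE$ in the moduli space is irreducible and uniruled of dimension 6. We show that $\cE$ is closed and rational, and we construct all its normal stable degenerations. They give exactly four boundary divisors. The log terminal ones form, together with $\cE$, a connected component of the moduli space of log terminal stable surfaces. For arbitrary stable surfaces this fails: non-normal degenerations connect $\cE$ to the Burniat surfaces with $K^2=3$.
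\end{abstract}
\maketitle

\section{Introduction}

Many families of surfaces of general type with $p_g=0$ are now known, but for only a few of them do we know the birational type of the moduli space, or how the surfaces degenerate. Explicit stable compactifications have been found for Campedelli and Burniat surfaces (\cite{AP}, \cite{AH}), which are abelian covers of the plane branched on lines.

Let $\cM$ be the moduli space of canonical models of surfaces of general type with $p_g=0$ and $K^2=3$. Let $\cE\subset\cM$ consist of the surfaces $X$ whose bicanonical map is composed with an involution $\sigma$ such that $X/\sigma$ is birational to an Enriques surface. This set contains the Keum--Naie surfaces with $K^2=3$. Our starting point is the following result.

\begin{thm}[{\cite[Thm. 7.1, Cor. 7.4]{MP}}]\label{old}
The closure of $\cE$ in $\cM$ is irreducible and uniruled of dimension 6. The surfaces of $\cE$ have fundamental group $\Z_2^2\times\Z_4$.
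\end{thm}

Y.~Chen later proved that this closure is an irreducible component of $\cM$ (\cite{Ch}, see also \cite[Thm. 5.9]{Ca}), answering a question of \cite{MP}.

Here we determine the birational type of $\cE$ and we study its closure $\bE$ in the projective moduli space $\bM$ of stable surfaces with $K^2=3$ and $\chi=1$. Let $\cE^n\subset\bE$ be the open subset of normal surfaces.

\begin{thm}\label{main}
\begin{itemize}
\item[(i)] $\cE$ is closed in $\cM$ and it is a rational variety.
\item[(ii)] The surfaces of $\cE^n$ are exactly those of Construction \ref{constr}. The set $\cE^n\setminus\cE$ contains exactly four irreducible divisors $\Delta_1,\dots,\Delta_4$. The general surface of $\Delta_i$ has a single non-canonical singularity. It is of type $\frac14(1,1)$ for $i=1,2$, of type $\frac1{16}(1,3)$ for $i=3$, and a $\Z_2$-quotient of a simple elliptic singularity for $i=4$.
\item[(iii)] The log terminal surfaces of $\bE$ form a connected component of the locus of log terminal surfaces of $\bM$. Their $\Q$-Gorenstein deformations are unobstructed, and their non-canonical singularities are of type $\frac1{4d}(1,2d-1)$ or $\frac1{16}(1,3)$.
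\item[(iv)] $\bE$ is not a connected component of $\bM$. The connected component containing it also contains the Burniat surfaces with $K^2=3$, whose fundamental group is $\Z_2\times Q_8$.
\end{itemize}
\end{thm}

We do not classify the non-normal surfaces of $\bE$, and we do not decide whether $\bE$ is open in $\bM$ along $\Delta_4$.

In \cite{MP} the surfaces of $\cE$ are studied through K3 surfaces in $(\pp^1)^3$. We use instead the classical model of a Jacobian Kummer surface as an intersection of three diagonal quadrics of $\pp^5$ (see \cite[\S10.3]{Do}), and we contract 8 of its 32 lines. Algebraically this is a parallel unprojection (\cite{KM}, \cite{PR}, \cite{NPa}). The main point is that it stays flat when the lines meet or coincide. The idea of describing a $\Z_2^3$-cover of a surface with $p_g=0$ and $K^2=3$ by unprojecting 8 linear spaces in an intersection of three quadrics is due to Neves and Pignatelli \cite{NPi}, who applied it to Burniat surfaces. The Enriques surfaces associated with six lines of the plane also occur in the study of Campedelli surfaces \cite{Ou}.

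The paper is organized as follows. Section \ref{secunp} studies the unprojected Kummer surfaces. In Section \ref{secconstr} we construct a family of stable surfaces and prove that it exhausts $\cE^n$. Sections \ref{secrat}--\ref{secbur} contain, in this order, the proofs of the four parts of Theorem \ref{main}.

\medskip\noindent{\bf Notation and conventions:}
The ground field is $\C$. We write klt, lc and slc for log terminal, log canonical and semi log canonical. Our reference for stable surfaces is \cite{Ko}. We use freely the uniqueness of stable limits and inversion of adjunction: in a flat family $\cX$ over a smooth curve, with $\cX$ normal and $K_{\cX}$ $\Q$-Cartier, a fibre $X_0$ is slc if and only if $(\cX,X_0)$ is lc near $X_0$. By ``vanishing'' we mean that $H^i(K+H)=0$ for $i>0$ when $H$ is an ample Weil divisor on a normal projective surface \cite{Sa}. References to \cite{MP} follow the numbering of the arXiv version.

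\section{Kummer surfaces with 8 lines: unprojection}\label{secunp}

Let $G=\Z_2^3$. We label its non-trivial characters so that
$$\chi_1\chi_2=\chi_3\chi_4=\chi_5\chi_6=\chi_0,\qquad \chi_1\chi_3\chi_5=1,$$
and we let $G$ act on the variable $x_i$ by $\chi_i$. An element $g\ne1$ divides $\{1,\dots,6\}$ into two \emph{parts}, according to the sign of $\chi_i(g)$. If $\chi_0(g)=1$, we call $g$ \emph{even}; then one part is $12$, $34$ or $56$. Otherwise we call $g$ \emph{odd}; then one part is $135$, $146$, $236$ or $245$.

Let $\Proj A\subset\pp^n$, $n=5$ or $6$, be a reduced complete intersection of three quadrics. Assume that it contains a linear space $\Pi$ of dimension $n-4$, with ideal $\fp$, not contained in the singular locus. The module
\begin{equation}\label{adj}
\Hom_A(\fp,A)/A\cong\Ext^1_A(A/\fp,A)\cong\omega_{A/\fp}\otimes\omega_A^{-1}
\end{equation}
is free of rank 1 over $A/\fp$, with generator in degree 2. A lift $y$ of the generator is the \emph{unprojection variable} of $\Pi$. It is a rational section of $\OO(2)$ with a simple pole along $\Pi$ and no other pole. If $m_1,\dots,m_4$ are equations of $\Pi$ and the quadrics are $\sum_l c_{kl}m_l$, then the $m_ly$ are the signed maximal minors of $(c_{kl})$. So $y$ varies regularly in families.

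\begin{lem}\label{unp}
Let $\Pi_1,\dots,\Pi_8$ be distinct linear spaces as above, and let $R=A[y_1,\dots,y_8]$.
\begin{itemize}
\item[(i)] The Hilbert series of $R$ is, coefficient by coefficient, at least
$$h_n(T)=\frac{(1-T^2)^3}{(1-T)^{n+1}}+\frac{8T^2}{(1-T)^{n-3}(1-T^2)}.$$
Equality holds if
\begin{equation}\label{quad}
y_jy_k\in A+Ay_j+Ay_k\quad\text{for all } j\ne k.
\end{equation}
\item[(ii)] Condition \eqref{quad} holds if $\dim\Pi_j\cap\Pi_k\le n-6$ for all $j\neq k$.
\item[(iii)] If the data vary over a smooth irreducible variety and the general member satisfies \eqref{quad}, then the rings $R$ form a flat family.
\end{itemize}
\end{lem}
\begin{proof}
Let $B_j\subset A$ be generated by $n-3$ linear forms that are coordinates on $\Pi_j$. Comparing poles, we see that the sum $A+\sum_j\sum_{k\ge1}B_jy_j^k$ is direct. Its Hilbert series is $h_n$. If \eqref{quad} holds, then this sum is $R$, because $\fp_jy_j\subset A$.

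In case (ii), $y_k|_{\Pi_j}$ is regular in codimension 1, so it is the restriction of a quadric $q$. Similarly $y_j|_{\Pi_k}$ is the restriction of a quadric $q'$. Then $(y_j-q')(y_k-q)$ has no poles, so it lies in $A$.

For (iii), clear denominators locally on the base. Then $R_d$ is the fibrewise image of a map of vector bundles. The rank of this map can only drop under specialization, so it is constant by (i).
\end{proof}

\noindent{\bf Set--up:} Let $S$ be the set of $s=(a,b)\in\C^6\times\C^6$ such that
$$a_1b_1=\dots=a_6b_6=:t$$
and the six points $(a_i^2,b_i^2)\in\C^2$ are distinct, with no five collinear. At most one pair $(a_i,b_i)$ vanishes, so $S$ is smooth of dimension 7. It is irreducible, since $\{t\ne0\}$ is dense in $S$ and is an open subset of a torus. We set
$$L_i=a_i^2U+b_i^2V+W,\qquad A_s=\C[x_1,\dots,x_6,U,V,W]/(x_i^2-L_i)_{i=1,\dots,6}.$$
Then $\bZ_s=\Proj A_s\subset\pp^5$ is a complete intersection of three diagonal quadrics. It contains the line $\ell$ spanned by $a$ and $b$.
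\medskip

The surface $\bZ_s$ is the $\Z_2^5$-cover of $\pp^2$ branched on the lines $L_i$. It has four nodes over each triple point of the six lines. Over a quadruple point it has two \emph{vertices}, that is, cones over an elliptic quartic curve. It is smooth elsewhere. The group $G$ acts on its 2-form $\omega$ by $\chi_1\cdots\chi_6=\chi_0$.

If $t\neq0$, the lines $L_i$ are tangent to a smooth conic and $\bZ_s$ is a smooth Kummer surface. A point of $\ell$ then has at most one vanishing coordinate. So $\ell$ contains no fixed point, and the 8 lines $g\ell$, $g\in G$, are disjoint.

If $t=0$, put $I=\{i: b_i=0\}$ and $J=\{j: a_j=0\}$. These sets cover $\{1,\dots,6\}$, have at most four elements each, and share at most one. The lines indexed by $I$ are concurrent, and so are those indexed by $J$. There are no other triple or quadruple points. An element $g\ne1$ preserves $\ell$ if and only if its parts can be named $I_g,J_g$ so that $I_g\subset I$ and $J_g\subset J$. There is at most one such $g$. We call $s$ \emph{even} or \emph{odd} if $g$ exists and is even or odd. If the 8 lines $g\ell$ are distinct, we call $s$ \emph{simple}.

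For $s$ simple, let $R_s$ be generated over $A_s$ by the $G$-translates of the unprojection variable $y$ of $\ell$.

Assume now that $g\neq 1$ preserves $\ell$. Let $\iota$ be the involution of $S$ that changes the signs of the $a_j$, $j\in J_g$, and of the $b_i$, $i\in I_g$. It does not change $\bZ$, and it takes $\ell$ to $g\ell$. Its fixed locus is a smooth divisor through $s$, with an anti-invariant local equation $\tau$. We put
$$y'=(y-\iota^*y)/\tau .$$
Let $(\dot a,\dot b)$ be the anti-invariant tangent vector at $s$. If $I\cap J=\emptyset$, its non-zero entries are $\dot a_j=1/b_j$ for $j\in J$ and $\dot b_i=1/a_i$ for $i\in I$. If $I\cap J=\{k\}$, its only non-zero entry is $\dot a_k$ or $\dot b_k$, according as $k\in J_g$ or $k\in I_g$. Since the six points are distinct, each of $\dot a$, $\dot b$ is either zero or outside the span of $a,b$. So $\ell$ moves to first order, while $\bZ$ does not. Therefore, on $\bZ_s$, the section $y'$ has a pole of order exactly 2 along $\ell$ and no other pole. We let $R_s$ be generated over $A_s$ by the translates of $y$ and $y'$ under four representatives of $G/\langle g\rangle$.

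By \eqref{adj}, $g$ acts on $y$ modulo $A_s$ by $\det(g|_\ell)\chi_0(g)=-\chi_0(g)$. Near $s$, the section $gy$ is a unit multiple of $\iota^*y$ modulo $A$. Hence $g$ acts on $y'$, modulo $y$ and $A_s$, with the opposite sign. So \emph{for $s$ odd we may take $y$ invariant and $y'$ anti-invariant under $g$}.

Let $p,q$ be linear forms that are coordinates on $\ell$. Put $e_{\ell,k}=y^k$ if $s$ is simple. Otherwise put $e_{\ell,2m}=y'^m$ and $e_{\ell,2m+1}=yy'^m$. In both cases $e_{\ell,k}$ has a pole of order $k$ along $\ell$.

\begin{prop}\label{flat}
The rings $R_s$ form a flat family of graded $G$-algebras over $S$, and
\begin{equation}\label{basis}
R_s=A_s\oplus\bigoplus_{\ell}\bigoplus_{k\ge1}\C[p,q]\,e_{\ell,k},
\end{equation}
where $\ell$ runs over the distinct lines of the orbit.
\end{prop}
\begin{proof}
The sum is direct by comparison of poles, and its Hilbert series is $h_5$ in all cases. For $t\ne0$ it equals $R_s$ by Lemma \ref{unp}. The eight generators chosen at $s$ also generate the nearby rings. So the proof of Lemma \ref{unp}(iii) gives flatness and equality. The group $G$ preserves every $R_s$, because it does so for $t\neq0$.
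\end{proof}

We set $Z_s=\Proj R_s$. For $t\ne0$, all the possible polar parts along the lines occur in \eqref{basis}. So in this case $Z_s$ is the K3 surface with 8 nodes obtained by contracting the lines.

\begin{lem}\label{points}
The locus $x_1=\dots=x_6=0$ of $Z_s$ consists of one point $P_\ell$ for each line of the orbit. If $s$ is simple, the slice $y=1$ of $\Spec R_s$ is smooth over $P_\ell$, with coordinates $p,q$. If $s$ is odd, and $p,q$ are eigenvectors of $g$, then the slice $y'=1$ is given over $P_\ell$ by
\begin{equation}\label{A1}
y^2=c\,pq+(\text{terms of order}\ge3\text{ in }p,q,y),\qquad c\ne0.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{basis}, a product of two generators attached to different lines lies in $(x_1,\dots,x_6)^2$. So does $y^2$ if $s$ is not simple. No power of $y$ (if $s$ is simple) or of $y'$ (otherwise) lies in $(x_1,\dots,x_6)$. This gives the first statement.

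Let $\mathfrak m$ be the maximal ideal of the slice. We have just seen that the generators attached to the other lines lie in $\mathfrak m^2$. So does a linear form $m$ vanishing on $\ell$, because $my\in (A_s)_3$ and $my'\in (A_s)_3+(A_s)_1y$. Hence $\mathfrak m$ is generated by $p,q$ in the simple case, and by $p,q,y$ in the odd case. In the latter case \eqref{basis} gives $y^2=Q(p,q)y'+Q'(p,q)y+(\text{a quartic})$, with $Q\ne0$. The quadric $Q$ is anti-invariant, so it is a multiple of $pq$.
\end{proof}

\begin{lem}\label{residue}
Assume that $g\ne 1$ preserves $\ell$ and that $J=J_g$ has $3+\kappa$ elements, $\kappa\in\{0,1\}$. Let $E$ be the exceptional curve of the blow up of $\bZ_s$ at the singular point $[a]$. Choose coordinates $n,z$ at $E\cap\ell$, with $E=\{n=0\}$ and $\ell=\{z=0\}$. Then the coefficient of $z^{-2}$ in $y'$ is $n^{\kappa-1}$ times a unit. The same holds with $I,b$ in place of $J,a$.
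\end{lem}
\begin{proof}
Near $[a]$ the surface is a cone in the variables $x_j$, $j\in J$. We may take $z$ to be a function of their ratios. Up to a unit, $\omega=n^{-\kappa}dn\wedge dz$. By \eqref{adj} the residue of $y\omega$ generates $\omega_\ell(2)$, so the polar part of $y$ is a unit times $n^\kappa/z$. The $J$-coordinates of the point $a+nb$ of $\ell$ move, to first order, to $nb+\tau\dot a$. Here $\dot a$ is not proportional to $b$. So the velocity of $\ell$ in the coordinate $z$ is a unit times $1/n$. Differentiating $y$ with respect to $\tau$ gives the result.
\end{proof}

\begin{prop}\label{Z}
The surface $Z_s$ is slc with trivial dualizing sheaf. It is normal if and only if $s$ is not even. If it is normal, then $G$ acts with isolated fixed points, and:
\begin{itemize}
\item[(i)] if there is no quadruple point, $Z_s$ is a K3 surface with canonical singularities;
\item[(ii)] if there is one, the non-canonical points of $Z_s$ are two simple elliptic points, lying over the vertices;
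\item[(iii)] if $s$ is odd and there is no quadruple point, the complement of the points $P_\ell$ maps isomorphically onto an open subset of the smooth locus of $\bZ_s$.
\end{itemize}
\end{prop}
\begin{proof}
Restrict the families to a general smooth curve through $s$, obtaining threefolds $\cZ$ and $\overline{\cZ}$. The threefold $\cZ$ is normal, because its general fibre is normal and $Z_s$ is reduced. The birational map $\cZ\dashrightarrow\overline{\cZ}$ is birational on the special fibres. Hence $K_\cZ+Z_s$ is trivial, and $(\cZ,Z_s)$ is crepant to the lc pair $(\overline{\cZ},\bZ_s)$. So $Z_s$ is slc and $\omega$ generates its dualizing sheaf.

The only divisors over $\bZ_s$ along which $\omega$ has a pole are the elliptic curves $E$ over the vertices. So $Z_s$ is normal if and only if these are contracted on $Z_s$. Consider a generator with a pole of order $k\le2$ along a line meeting $E$ at a point $P$. If its order along $E$ is $w$, its leading term is a non-zero section of $\OO_E(w)(kP)$, which has degree $4w+k$. So $w\ge0$, and the generator restricts to an element of $H^0(E,kP)$. The curve $E$ is contracted if and only if all these restrictions are constant.

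This is automatic for $k\le1$. If $s$ is odd, then $y'|_E=0$, because $y'$ is anti-invariant and an involution of $E$ fixing $P$ acts trivially on $H^0(E,2P)$. If $s$ is even, then $y'|_E$ has a double pole by Lemma \ref{residue}. This proves the normality criterion, (i) and (ii). A curve of fixed points on a normal $Z_s$ would deform to the nearby fibres, where there is none.

In case (iii), $Z_s$ and $\bZ_s$ have the same minimal resolution, and $G$ is transitive on the nodes over each triple point. By Lemma \ref{residue}, the exceptional curve over each node is a pole of one of the generators. So it is contracted to a point $P_\ell$, and (iii) follows.
\end{proof}

\section{Normal stable surfaces: a general construction}\label{secconstr}

\begin{constr}\label{constr}
Let $s\in S$ be not even. The space $\cV_s=(R_s)_2^G$ has the basis
$$U,\quad V,\quad W,\quad r=\sum_{g\in G}gy.$$
By Lemma \ref{points}, it has no base points on $Z_s$ if $s$ is simple, and its base points are the $P_\ell$ if $s$ is odd. For $0\ne f\in\cV_s$ we define
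$$Y_{s,f}=\Proj R_s[x_0]/(x_0^2-f),\qquad X_{s,f}=Y_{s,f}/G.$$
Let $\cU$ be the open set of pairs $(s,f)$ such that $Y_{s,f}$ is normal and lc. The surfaces of the construction are the $X_{s,f}$ with $(s,f)\in\cU$. We denote by $\sigma$ the involution $x_0\mapsto-x_0$.
\end{constr}

The sheaves $\OO_{Z_s}(d)$ are reflexive by Lemma \ref{points}. Flatness, vanishing and duality give
\begin{equation}\label{acm}
H^0(\OO_{Z_s}(d))=(R_s)_d,\qquad H^1(\OO_{Z_s}(d))=0\qquad\text{for all }d\in\Z.
\end{equation}
For $Y=Y_{s,f}$, the Hurwitz formula gives $\omega_Y=\OO_Y(1)$. This identification is $G$-equivariant, since $x_0$ corresponds to the pull back of $\omega$. The Hilbert series gives $K_Y^2=24$. Hence $X_{s,f}$ is stable, with $K^2=3$ and $p_g=q=0$. We obtain a morphism
$$\Psi\colon\cU\to\bM,$$
where $\cU$ is smooth and irreducible of dimension 11.

\begin{lem}\label{sing}
Let $X=X_{s,f}$.
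\begin{itemize}
\item[(i)] If $s$ is odd, the image of $P_\ell$ in $X$ is of type $\frac1{16}(1,3)$ if $f\notin\langle U,V,W\rangle$, and it is not klt otherwise. Apart from this point, $2K_X$ is always Cartier.
\item[(ii)] If $f\in\cV_s$ is general, then $(s,f)\in\cU$, and $X$ has canonical singularities except over the elliptic points of $Z_s$ and over the fixed points of odd elements. If moreover $s$ is simple without quadruple point, there are no such points; if $t\ne0$, then $X$ is smooth.
\item[(iii)] If $X$ has canonical singularities, then $X\in\cE$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The divisor $2K_X$ is Cartier outside the base locus of $\cV_s$. For $s$ odd, the index one cover at the image of $P_\ell$ is the slice $y'=1$. Its group is the subgroup $\Z_4\subset G\times\C^*$ generated by $(g,\sqrt{-1})$. Its equations are \eqref{A1} and $x_0^2=\beta y+(\text{order}\ge2)$, where $\beta=0$ exactly when $f\in\langle U,V,W\rangle$. If $\beta\ne0$ we get $\{pq=x_0^4\}/\frac14(1,-1,\pm1)$, which is $\frac1{16}(1,3)$. If $\beta=0$ the cover has embedding dimension 4, so it is not a rational double point.

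(ii) For $s$ odd, the point $P_\ell$ is fixed by an odd element and is covered by (i). Elsewhere the curve $f=0$ is smooth and avoids the singular points and the fixed points. Off this curve, $Y\to Z_s$ is \'etale in codimension 1, and $x_0$ is a generator of $\omega_Y$ invariant under the even elements. So $X$ is klt and Gorenstein outside the stated points.

A fixed point of an odd $g$ on $\bZ_s$ forces the three lines of one part of $g$ to be concurrent. If there is no quadruple point, this means that $s$ is odd. Finally, let $t\ne0$. An even $g$ acts by $-1$ on the non-zero coordinates $x_i$, $i\geq 1$, of each of its fixed points, and it fixes $x_0$. So it exchanges the two points of $Y$ above. Thus $G$ acts freely on the smooth surface $Y$.

(iii) By (i) and Proposition \ref{Z}, $s$ is simple without quadruple point. So the odd elements act freely on the K3 surface $Z_s$, and $X/\sigma=Z_s/G$ is birational to an Enriques surface. The bicanonical map is composed with $\sigma$, since $H^0(2K_X)=\cV_s$.
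\end{proof}

\begin{prop}\label{allE}
$\cE\subset\Psi(\cU)$.
\end{prop}
\begin{proof}
Let $X\in\cE$. By \cite[Prop. 2.1]{MP}, $\Sigma=X/\sigma$ is an Enriques surface with 7 nodes, and $X\to\Sigma$ is branched on the nodes and on an ample Cartier divisor $B$ with $B^2=6$ and $|B|$ free. By \cite[Prop. 4.4]{MP} and the first paragraph of the proof of \cite[Thm. 5.2]{MP}, there is a $G$-cover $Z\to\Sigma$ branched exactly on six of the nodes. Here $Z$ is a K3 surface whose singularities are 8 nodes over the seventh node.

Let $Y$ be the normalization of $X\times_\Sigma Z$. It is \'etale over $X$. It is also a double cover of $Z$, defined by a Weil divisor $H$ such that $2H$ is the pull back of $B$. We have $H^2=12$, and $H$ is not Cartier at the nodes. By vanishing $q(Y)=0$. So, by the Lefschetz formula, $H^0(K_Y)=H^0(K_Z)\oplus H^0(K_Z+H)$ contains each non-trivial character once. We choose eigenvectors $x_0$ in the first summand and $x_1,\dots,x_6$ in the second.

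The sections $x_1^2,\dots,x_6^2\in H^0(\Sigma,B)$ are pairwise independent and vanish at the seventh node. So they lie in a space of dimension 3 and define six distinct lines $L_i$. No four of these are concurrent, since otherwise the corresponding $x_i$ would map $Z$ onto an elliptic curve. Let $\bZ\subset\pp^5$ be the associated intersection of three quadrics.

Let $N=N_1+\dots+N_8$ be the exceptional divisor of the minimal resolution of $Z$. Then $M=H-N/2$ is an integral divisor, with $M^2=8$, $MN_j=1$ and $h^0(M)=6$. Write $|M|=|M'|+F$, with $F$ the fixed part. The system $|M'|$ is not composed with a pencil, since $G$ cannot act faithfully on $\pp^1$. Hence $M'^2=8$, and $|M'|$ is free and maps birationally onto $\bZ$. The index theorem gives $HM'\ge10$, so $HF\le2$. On the other hand $HF$ is divisible by 4, because $F$ is $G$-invariant and $B$ is Cartier. So $F=kN$, and $M'^2=8$ gives $k=0$. Thus the $N_j$ map to 8 distinct lines, which form the orbit of a line $\ell$.

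Let $\lambda_i=x_i|_\ell$. If the $\lambda_i^2$ span a space of dimension 3, the $\lambda_i$ are pairwise independent. After rescaling the $x_i$, we may then write $\lambda_i=a_i\xi+b_i\eta$ with $a_ib_i=1$. Otherwise each $\lambda_i$ has the form $a_i\xi$ or $b_i\eta$, for suitable coordinates $\xi,\eta$. Then $L_i=a_i^2U+b_i^2V+c_iW$, where $W$ vanishes on $\ell$. Adding multiples of $W$ to $U,V$ and rescaling, we make all $c_i=1$. In both cases $(\bZ,\ell)$ comes from a simple $s\in S$.

By Riemann--Roch, $h^0(2M+N_j)\ge19>\dim(A_s)_2$. So the unprojection variables lie in $H^0(Z,2H)$, and $R_s\subset\bigoplus_dH^0(Z,dH)$. By Riemann--Roch and vanishing, the two rings have the same Hilbert function. Hence $Z=Z_s$, and $X=X_{s,f}$ with $f=x_0^2$.
\end{proof}

\begin{thm}\label{structure}
$\Psi(\cU)=\cE^n$, and all the non-empty fibres of $\Psi$ have pure dimension 5.
\end{thm}
\begin{proof}
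By Lemma \ref{sing} and Proposition \ref{allE}, $\Psi(\cU)$ is a dense subset of $\cE^n$. Let $X_0\in\cE^n$. It is the central fibre of a stable family $\cX$ over a germ of smooth curve $(C,0)$, whose restriction to $C\setminus0$ is induced by a map to $\cU$ with $t\ne0$ and smooth fibres. We make finite base changes whenever needed.

\smallskip\noindent{\bf Step 1:} {\em The covers extend, with normal central fibres.}

Let $\cY$ be the normalization of $\cX$ in the $G$-cover given over $C\setminus0$. After a base change, $\cY\to\cX$ is \'etale in codimension 1, so $\cY\to C$ is a stable family. By purity, the central fibre $Y_0$ is \'etale over the smooth locus of $X_0$. It is connected and $S_2$, hence normal and irreducible.

The involution $\sigma$ extends to $\cY$. Put $\cZ=\cY/\sigma$, with normal central fibre $Z_0$. The class $K_\cZ$ is trivial outside the irreducible fibre $Z_0$, so it is trivial. By the Hurwitz formula $(\cZ,Z_0)$ is lc.

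\smallskip\noindent{\bf Step 2:} {\em The six lines have a limit in $S$.}

Multiply each $x_i$ by a power of the parameter of $C$, so that it becomes a section of $\omega_{\cY/C}$ not vanishing identically on $Y_0$. Let $U,V,W$ be a basis of the saturation of the rank 3 module spanned by $x_1^2,\dots,x_6^2$, and write $x_i^2=L_i(U,V,W)$. The limit lines $L_i(0)$ are distinct, since the $x_i$ have distinct characters and $Y_0$ is irreducible.

If five of them were concurrent, the corresponding $x_i$ would map $Z_0$ onto a curve of genus 5. This is impossible. Indeed, $Z_0$ is lc with trivial canonical class, so its minimal resolution is K3, abelian, or ruled with an anticanonical divisor made of curves of genus $\le1$. In the last case one of these curves dominates the base of the ruling.

The six points $L_i$ of the dual plane lie on a conic, and the limit of this conic is reduced. So there are affine coordinates, regular at $0$, in which the conic is $\alpha\beta=t^2$ and the six points stay at finite distance. Rescaling the $x_i$ by units and extracting square roots, we obtain a map $s\colon C\to S$ with $L_i=a_i^2U+b_i^2V+W$. Over $C\setminus0$, the lines of $\bZ_s$ lying over the conic tangent to the $L_i$ differ by sign changes. So we can choose the signs of the $(a_i,b_i)$ in such a way that $a$ and $b$ span the given line $\ell$.

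\smallskip\noindent{\bf Step 3:} {\em $X_0\in\Psi(\cU)$.}

Let $\overline{\cZ}\to C$ be the family of the $\bZ_{s}$. The pairs $(\cZ,Z_0)$ and $(\overline{\cZ},\bZ_{s(0)})$ are lc with trivial log canonical class. The generators of their log canonical sheaves differ by a power of the parameter. This power is zero, because the maximal order of pole of each generator along vertical divisors is 1. So the pairs are crepant.

The centre of $Z_0$ on $\overline{\cZ}$ is therefore either $\bZ_{s(0)}$ or a vertex. It is not a point, because the ratios $x_i/x_j$ are not constant on $Z_0$. Hence $\cZ$ and the family of the $Z_s$ are isomorphic in codimension 1. The isomorphism respects the polarizations, so it is biregular. In particular $Z_{s(0)}=Z_0$ is normal, and $s(0)$ is not even.

The section $f=x_0^2$ of $\cV$ has neither a zero nor a pole along $Z_0$, so $f(0)\ne0$ is defined. The family of the $Y_{s,f}$ is normal, since its central fibre is reduced. It is finite over $\cZ$ and birational to $\cY$, so it is $\cY$. Thus $X_0=X_{s(0),f(0)}$.

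\smallskip\noindent{\bf Step 4:} {\em The fibres of $\Psi$.}

A normal surface $X$ has finitely many $G$-covers $Y$ that are \'etale in codimension 1. By \eqref{acm}, $Y$ determines the $x_i$ up to scalars. So it determines the six lines up to projectivity, and it determines $f$ up to a scalar. The lines determine $s$ up to finite choices, the choice of a line at infinity in the dual plane, and the scaling of the two axes. So the fibres of $\Psi$ have dimension $\le5$. Equality holds because $\dim\cU=11$ and $\dim\bE=6$.
\end{proof}

\section{The moduli space: rationality}\label{secrat}

For $t\ne0$ the construction depends only on the six pairwise independent linear forms $\lambda_i=a_i\xi+b_i\eta$, and it makes sense for any six such forms. The equations of $\bZ$ are given by the linear relations among the $\lambda_i^2$, and $\ell$ is parametrized by the $\lambda_i$. Rescaling the $\lambda_i$ amounts to a diagonal projectivity, and the only such projectivity that preserves $\ell$ is the identity. Hence the spaces $\pp(\cV_s)$ form a $\pp^3$-bundle $\cP$ over the moduli space $M_{0,6}$ of six ordered points of $\pp^1$.

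The stabilizer $\Gamma\cong\mathfrak S_4$ of $\chi_0$ in $\Aut(G)$ acts on $\cP\to M_{0,6}$ by permuting the indices. It is generated by the Klein group $\Gamma_0=\langle(12)(34),(12)(56)\rangle$ and by the group $\mathfrak S_3$ that permutes the ordered pairs $(1,2)$, $(3,4)$, $(5,6)$.

\begin{lem}\label{M06}
$M_{0,6}/\Gamma$ is rational.
\end{lem}
\begin{proof}
To an ordered pair of points $e,e'$ we attach the binary quadric $(\xi-e\eta)(\xi-e'\eta)/(e-e')$, which is a unit vector for the discriminant form. So $M_{0,6}$ is birational to the space of triples of unit vectors $v_1,v_2,v_3\in\C^3$ modulo $SO_3$. Let $\{i,j,k\}=\{1,2,3\}$. The function field is generated by $c_k=v_i\cdot v_j$ and $d=\det(v_1,v_2,v_3)$, with
$$d^2=1+2c_1c_2c_3-c_1^2-c_2^2-c_3^2 .$$
The group $\Gamma_0$ fixes $d$ and changes the signs of pairs of the $c_k$. Put $w_k=c_ic_j/c_k-1$. Then $c_k^2=(1+w_i)(1+w_j)$ and $c_1c_2c_3=\prod(1+w_k)$. So the field of $\Gamma_0$-invariants is generated by $d$ and the $w_k$, with
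$$d^2=w_1w_2+w_1w_3+w_2w_3+2w_1w_2w_3 .$$
In terms of $z_k=w_k/d$, this reads $1=z_1z_2+z_1z_3+z_2z_3+2dz_1z_2z_3$. Hence the field is $\C(z_1,z_2,z_3)$.

An element of $\mathfrak S_3$ permutes the $z_k$ and multiplies them by its sign. The function $\delta=\prod_{i<j}(z_i-z_j)/(z_1+z_2+z_3)^3$ is homogeneous of degree 0 and is multiplied by the sign. So the $\delta z_k$ generate the same field, and they are simply permuted. Their elementary symmetric functions generate the invariants.
\end{proof}

\begin{thm}\label{rational}
$\cE$ is closed in $\cM$ and rational.
\end{thm}
\begin{proof}
Closedness follows from Theorem \ref{structure} and Lemma \ref{sing}(iii).

We claim that the dominant map $\cP/\Gamma\dashrightarrow\cE$ is birational. Consider an isomorphism between two general surfaces $X$, $X'$ of the construction. By Theorem \ref{old} each has only one connected \'etale $\Z_2^3$-cover. So the isomorphism lifts to the covers, and it permutes the $x_i$ up to scalars. It fixes the index 0, because $x_0^2$ is the only one of the seven squares that is not in the span of the others. After applying an element of $\Gamma$, we get a diagonal isomorphism $\bZ\to\bZ'$ that takes $f$ to a multiple of $f'$. It matches the poles of $f$ and $f'$. So, after composing with an element of $G$, it takes $\ell$ to $\ell'$. This proves the claim.

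The group $\Gamma$ acts faithfully on $M_{0,6}$. So the generic fibre of $\cP/\Gamma\to M_{0,6}/\Gamma$ is a Severi--Brauer threefold. It contains the plane $\pp\langle U,V,W\rangle$, hence it is $\pp^3$. We conclude by Lemma \ref{M06}.
\end{proof}

\section{The moduli space: boundary divisors}\label{secdiv}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The first statement is Theorem \ref{structure}. By the same theorem, the divisors of $\cE^n$ contained in $\cE^n\setminus\cE$ are the closures of the images of the divisors of $\cU$ along which $X_{s,f}$ is not canonical. We distinguish whether or not such a divisor dominates $S$.

\smallskip\noindent{\bf Step 1:} {\em Divisors that dominate $S$.}

Let $t\ne0$, so that $\Spec R_s\setminus0$ is smooth. Consider the closed set of $f\in\pp(\cV_s)$ whose zero locus on this cone has a point of multiplicity $\ge3$. It does not meet the plane $\pp\langle U,V,W\rangle$. Indeed, the pull back to $\bZ_s$ of a line has multiplicity $\le2$ everywhere, and over $P_\ell$ its quadratic part is $f|_\ell\ne0$. So this closed set is finite.

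For all the other $f$ with $(s,f)\in\cU$, the surface $X$ is canonical unless $f$ vanishes at $P_\ell$ or at a fixed point of $G$. These points lie over the seven nodes of $Z_s/G$. They give seven planes of $\pp(\cV_s)$, which are distinct by \cite[Lemma 4.2]{MP}. Each plane is a linear system with finite base locus, so its general member is reduced and gives a point of $\cU$.

Near the point in question, $X$ is $\{x_0^2=f(u,v)\}/\pm1$, with $f$ an even function. At $P_\ell$ we have $(u,v)=(p,q)$, and the quadratic part of $f$ is arbitrary. At a fixed point, say $x_1=x_2=0$, we have $(u,v)=(x_1,x_2)$, and the plane contains $x_1^2$ and $x_2^2$. So in both cases the general $f$ has an ordinary double point, and $X$ has a point $\frac14(1,1)$.

The planes of the points $P_\ell$ give an irreducible divisor $\Delta_1$. The points with $x_1=x_2=0$ form two orbits, distinguished by the sign of $x_3x_4/(x_5x_6)$. For $\lambda_i=\xi-e_i\eta$, the square of this number is
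$$\prod_{i=3,4}(e_1-e_i)(e_2-e_i)\Big/\prod_{i=5,6}(e_1-e_i)(e_2-e_i),$$
which is not a square in $\C(e_1,\dots,e_6)$. So monodromy exchanges the two orbits. Since $\Gamma$ permutes the three pairs of indices transitively, the remaining six planes give one irreducible divisor $\Delta_2$.

The general surface of $\Delta_1$ has a connected \'etale $G$-cover. The general surface of $\Delta_2$ has none. Indeed, such a cover would extend to a smoothing inside $\cU$. By Theorem \ref{old} it would then coincide with $Y\to X$, which is not \'etale. So $\Delta_1\ne\Delta_2$.

\smallskip\noindent{\bf Step 2:} {\em Divisors lying over a divisor of $S$.}

By Lemma \ref{sing}(ii), such a divisor lies over a component of $\{t=0\}$ whose general point is odd, or is simple with a quadruple point. The components of $\{t=0\}$ correspond to the partitions $(I,J)$. The group $\Gamma$, together with the exchange of $a$ and $b$, is transitive on the components of each of the two kinds. We obtain two irreducible divisors $\Delta_3$ and $\Delta_4$. By Lemma \ref{sing} and Proposition \ref{Z}(iii), the general surface of $\Delta_3$ has one non-canonical point, of type $\frac1{16}(1,3)$.

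For $\Delta_4$ we may take $I=\{1,3\}$ and $J=\{2,4,5,6\}$, with $f$ general. Then $Y$ has four simple elliptic points, at which the non-zero $x_i$ are $x_0,x_1,x_3$. The characters $\chi_0,\chi_1,\chi_3$ are independent. So these points form one orbit, with stabilizer of order 2 acting by $-1$ on $\omega_Y$.

It remains to see that an odd $g$ fixes no non-elliptic point $P$ of $Z_s$. Such a point would lie over a vertex. Let $\widehat Z$ be the blow up of $\bZ_s$ at the vertices. On $\widehat Z$ the 8 lines are disjoint, and $\widehat Z\dashrightarrow Z_s$ is a morphism outside them. The total transform of $P$ in $\widehat Z$ is connected and is a proper subset of an exceptional curve $E$. So it is a point, and it lies on one of the lines, because $E$ is contracted to an elliptic point. But $g$ fixes no point of these lines.
\end{proof}

\section{The moduli space: log terminal surfaces}\label{secdef}

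In this section $(s,f)\in\cU$ and the six lines have no quadruple point. By Proposition \ref{Z}, this covers all the klt surfaces of $\bE$. We drop $s$ and $f$ from the notation. We write $R=P/\mathfrak a$, where $P$ is the polynomial ring in $x_1,\dots,x_6$ and eight variables of degree 2.

\begin{lem}\label{T1}
Every $\phi\in\Hom_P(\mathfrak a,R)$ of degree $-1$ and character $\chi_0$ is the restriction of a derivation $P\to R$ of the same degree and character.
\end{lem}
\begin{proof}
The character $\chi_0$ does not occur in $R_1$, so $\phi$ vanishes on the three quadrics. The rings $A$ and $R$ have the same fraction field $K$. Hence there is a unique derivation $\theta\colon P\to K$ with $\theta(x_i)=0$ and $\theta|_{\mathfrak a}=\phi$. We must show that $\theta$ has values in $R$, which is normal by \eqref{acm}.

Assume that $t\ne0$ or that $s$ is odd. Then $\Spec R\to\Spec A$ is an isomorphism at every point of codimension 1, by Proposition \ref{Z}(iii) in the odd case. At such a point a generator $v$ satisfies a relation $\beta v=\alpha$, with $\alpha,\beta\in A$ and $\beta$ a unit. So $\theta(v)=\phi(\beta v-\alpha)/\beta$ is regular there, as required.

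In the remaining case $s$ is simple and $I,J$ are disjoint triples. Let $\ell_j$ be the 8 lines and put $z_j=\theta(y_j)$, a rational section of $\OO_{\bZ}(1)$. For every linear form $m$ vanishing on $\ell_j$ we have $my_j\in A$, and so $mz_j\in R_2$. Thus $z_j$ has at most a double pole along $\ell_j$, at most simple poles along the other lines, and no other poles.

For $k\ne j$, \eqref{basis} gives quadrics $q,q'$ with $(y_j-q')(y_k-q)\in A$. In particular $y_j-q'$ vanishes on $\ell_k$. Applying $\theta$ we get
$$(y_k-q)z_j+(y_j-q')z_k\in R_3 .$$
The second term and the elements of $R_3$ have at most simple poles along $\ell_k$. Hence $z_j$ is regular along $\ell_k$.

The polar parts along $\ell_j$ of the elements of $R_2$ form a space of dimension 1. So, if $z_j$ had a double pole, three independent linear forms would vanish doubly along $\ell_j$. The tangent plane of $\bZ$ would then be constant along $\ell_j$, and so along $\ell$. But the tangent plane at $\xi a+\eta b$ is spanned by $\ell$ and by the vector with entries $\eta/a_i$ for $i\in I$ and $\xi/b_i$ for $i\in J$, and it is not constant. Therefore $z_j\in\Hom_A(\fp_j,A)_1$, which equals $A_1$ by \eqref{adj}.
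\end{proof}

\begin{thm}\label{open}
The space $\mathrm{Def}(X)$ of $\Q$-Gorenstein deformations of $X$ is smooth, and $\bE$ contains a neighbourhood of $[X]$ in $\bM$.
\end{thm}
\begin{proof}
Let $C_Y$ and $C_Z$ be the punctured affine cones over $Y$ and $Z$. We claim that $G$ acts freely on $C_Y$. Over the points $P_\ell$ this holds because the stabilizer of $\ell$ is trivial or changes the sign of $y'$. At any other point at least three of $x_1,\dots,x_6$ are non-zero. So an element $g\ne1$ fixing it is odd, $s$ is odd, and the point lies over a node of $\bZ$. This contradicts Proposition \ref{Z}(iii).

The $\Q$-Gorenstein deformations of $X$ are the $\C^*$-equivariant deformations of $\Spec_X\bigoplus_{d\in\Z}\omega_X^{[d]}=C_Y/G$. So they are the $(G\times\C^*)$-equivariant deformations of $C_Y$. By \eqref{acm}, a first order deformation gives a graded $G$-equivariant deformation of the ring $P[x_0]/(\mathfrak a,x_0^2-f)$.

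Assume that it is anti-invariant for $\sigma$. Then it perturbs the equations $\mathfrak a$ by $x_0\phi$, with $\phi$ as in Lemma \ref{T1}. A change of coordinates makes $\phi=0$. The equation $x_0^2-f$ is perturbed by $x_0$ times an element of $R_1$ of character $\chi_0$, which is zero. So the deformation is trivial. Hence $\sigma$ acts trivially on the tangent space of $\mathrm{Def}(X)$. It therefore acts trivially on $\mathrm{Def}(X)$, and it extends to every deformation.

Thus a deformation of $X$ is given by an equivariant deformation of $C_Z$ and an invariant lift of $f$. Lifts exist by \eqref{acm}. The equivariant deformations of $C_Z$ are the deformations of the Deligne--Mumford stack $[C_Z/(G\times\C^*)]$. By Lemma \ref{points} and Proposition \ref{Z}, this stack has isolated hypersurface singularities, and its stabilizers are trivial in codimension 1. So the obstructions lie in $H^2(Z,T_Z)$. This space is dual to the space of reflexive 1-forms on $Z$, which is zero because $Z$ is a K3 surface with canonical singularities. Hence $\mathrm{Def}(X)$ is smooth, and in particular irreducible.

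The space $\mathrm{Def}(X)$ contains smooth surfaces of $\cE$. A small deformation of such a surface to which $\sigma$ extends is again in $\cE$: the quotient remains a nodal Enriques surface, and $\sigma$ still acts trivially on $H^0(2K)$. So a non-empty open subset of $\mathrm{Def}(X)$ maps to $\cE$, and all of $\mathrm{Def}(X)$ maps to $\bE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
The klt surfaces of $\bE$ form an irreducible closed subset of the klt locus of $\bM$. This subset is open by Theorem \ref{open}, which also gives unobstructedness. By \cite[\S3]{KSB}, a $\Q$-Gorenstein smoothable quotient singularity of index 2 is of type $\frac1{4d}(1,2d-1)$. So the list of singularities follows from Lemma \ref{sing}(i).
\end{proof}

\section{Non-normal degenerations and Burniat surfaces}\label{secbur}

We now apply Lemma \ref{unp} to threefolds of $\pp^6$. Put
$$u_1^\pm=x_2\pm x_3,\qquad u_2^\pm=x_6\pm x_1,\qquad u_3^\pm=x_4\pm x_5 .$$
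The group $G$ is generated by three odd elements $g_1,g_2,g_3$. The element $g_k$ exchanges $u_k^+$ and $u_k^-$, changes the signs of $x_0$ and $u_{k+1}^\pm$, and fixes $u_{k+2}^\pm$ (indices modulo 3). Consider
$$\bV_\epsilon=\{u_k^+u_k^-=\epsilon x_0^2,\ k=1,2,3\},\qquad \Pi_\mu=\{u_1^-=u_2^-=u_3^-=\mu=0\},$$
where $\mu=\mu_0x_0+\sum\mu_ku_k^+$, with $\mu_0\ne0$ or $\mu_1\mu_2\mu_3\ne0$. The threefold $\bV_0$ is a union of 8 copies of $\pp^3$, permuted simply transitively by $G$. We use three irreducible families of threefolds containing a plane.

\begin{itemize}
\item[(a)] The cones, with vertex the coordinate point of $x_0$, over the pairs $(\bZ,\ell)$ defined by six binary linear forms $\lambda_i$ as in \S\ref{secrat}. We let the forms vary in a neighbourhood of a point at which $\lambda_2=\lambda_3$, $\lambda_6=\lambda_1$ and $\lambda_4=\lambda_5$ are three pairwise independent forms. At this point we get $(\bV_0,\Pi_\mu)$ with $\mu_0=0$.
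\item[(b)] The pairs $(\bV_0,\Pi_\mu)$, with $\mu$ variable.
\item[(c)] The pairs $(\bV_\epsilon,\Pi_{x_0})$, with $\epsilon\in\C$.
\end{itemize}

In each family we unproject the 8 translates of the plane, which are distinct. The general member satisfies \eqref{quad}. In (a) and (b) this holds because two of the planes meet in at most a point. In (c) it holds because the unprojection variables are $u_1^\pm u_2^\pm u_3^\pm/x_0$, and the product of two of them lies in $A$. By Lemma \ref{unp} we get three flat families of threefolds $V=\Proj R$.

The space $R_2^G$ is spanned by the $x_i^2$ and by $\sum_g gy$. As in Lemma \ref{points}, it has no base points. Let $Y\subset V$ be the zero locus of a general element.

\begin{lem}\label{cubics}
For every member of family {\rm(b)}, $Y$ is a Gorenstein stable surface on which $G$ acts with isolated fixed points.
\end{lem}
\begin{proof}
Write $u_k=u_k^+$. The unprojection variable of $\Pi_\mu$ is $y=u_1u_2u_3/\mu$ on the component of $\bV_0$ that contains $\Pi_\mu$, and it is 0 on the others. So the corresponding component of $V$ is the hypersurface $\mu y=u_1u_2u_3$ of $\pp(1,1,1,1,2)$, which has isolated singularities. It meets $Y$ in the cubic surface
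$$Y_1=\{\mu\,Q=u_1u_2u_3\}\subset\pp^3,$$
where $y=Q$ is a general diagonal quadric in $x_0,u_1,u_2,u_3$. This cubic is smooth by Bertini's theorem.

The surface $Y_1$ meets the other components along the three smooth conics $C_k=\{u_k=Q=0\}$. They are residual, in plane sections, to the three lines cut out by $\mu=0$. Hence $K_{Y_1}+C_1+C_2+C_3$ is the hyperplane class, which is ample.

Consider a point of $C_k$ that lies on no other conic. There $\bV_0$ is $u_k^+u_k^-=0$, and $V$ is obtained by replacing the coordinates $u_k^+,u_k^-$ with $y$ and $g_ky$, whose product is again 0. Since $C_k$ is smooth, $Y$ has normal crossings at this point.

A point of $C_k\cap C_l$ lies on none of the planes, by our assumption on $\mu$ and the generality of $Q$. So there $V\cong\bV_0$, and $Y$ is the degenerate cusp $u_k^+u_k^-=u_l^+u_l^-=0$ in $\C^4$. Thus $Y$ is Gorenstein and stable.

Finally, a curve of fixed points would be a translate of some $C_k$, fixed pointwise by $g_k$. But $g_k$ acts non-trivially on the plane spanned by $C_k$.
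\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
For each of the three families, consider the total space of the vector bundle $R_2^G$. Take the open subset where the zero locus $Y$ is a Gorenstein stable surface on which $G$ has isolated fixed points. This subset is smooth and irreducible, and the quotients $Y/G$ form a stable family over it. We obtain three irreducible subsets of $\bM$. By Lemma \ref{cubics}, the second meets the first (for $\mu_0=0$) and the third (for $\mu=x_0$).

The general surface of family (a) is given by Construction \ref{constr} and lies in $\cE$. For $\epsilon\ne0$ we may rescale $x_0$ so that $\epsilon=-1$. Then the threefold $V$ of family (c), its $G$-action and its invariant linear system are those of \cite[\S2]{NPi}. In the notation used there, $x_{00}=-x_{01}=x_0$, the variables $x_{k0},x_{k1}$ are the $u_k^\pm$, and $g_k=\alpha_k\beta_{k+1}$. By \cite[Thm. 1.1]{NPi}, the general quotient $Y/G$ is a canonical surface with $p_g=0$, $K^2=3$ and fundamental group $\Z_2\times Q_8$, and this irreducible family contains the Burniat surfaces with $K^2=3$.

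So these surfaces lie in the connected component of $\bM$ that contains $\cE$. They do not lie in $\bE$, by Theorems \ref{old} and \ref{rational}.
\end{proof}

\begin{thebibliography}{KSB}

\bibitem[AH]{AH} V.~Alexeev, X.~Hu, {\em Explicit KSBA compactifications of moduli spaces of secondary and tertiary Burniat surfaces}, arXiv:2309.11397.

\bibitem[AP]{AP} V.~Alexeev, R.~Pardini, {\em Explicit compactifications of moduli spaces of Campedelli and Burniat surfaces}, arXiv:0901.4431.

\bibitem[Ca]{Ca} F.~Catanese, {\em Surfaces with $p_g=0$: constructions and moduli spaces, Burniat surfaces and deformations of automorphisms}, arXiv:1205.7043.

\bibitem[Ch]{Ch} Y.~Chen, {\em Keum--Naie--Mendes Lopes--Pardini surfaces yield an irreducible component of the moduli space}, Bull. London Math. Soc. {\bf 45} (2013).

\bibitem[Do]{Do} I.~Dolgachev, {\em Classical algebraic geometry: a modern view}, Cambridge University Press (2012).

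\bibitem[Ko]{Ko} J.~Koll\'ar, {\em Families of varieties of general type}, Cambridge University Press (2023).

\bibitem[KSB]{KSB} J.~Koll\'ar, N.~Shepherd-Barron, {\em Threefolds and deformations of surface singularities}, Invent. Math. {\bf 91} (1988), 299--338.

\bibitem[KM]{KM} A.~Kustin, M.~Miller, {\em Constructing big Gorenstein ideals from small ones}, J. Algebra {\bf 85} (1983), 303--322.

\bibitem[MP]{MP} M.~Mendes Lopes, R.~Pardini, {\em A new family of surfaces with $p_g=0$ and $K^2=3$}, Ann. Sci. \'Ecole Norm. Sup. {\bf 37} (2004), 507--531; arXiv:math/0304181.

\bibitem[NPa]{NPa} J.~Neves, S.~Papadakis, {\em Parallel Kustin--Miller unprojection with an application to Calabi--Yau geometry}, Proc. London Math. Soc. {\bf 106} (2013), 203--223.

\bibitem[NPi]{NPi} J.~Neves, R.~Pignatelli, {\em Unprojection and deformations of tertiary Burniat surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. {\bf 13} (2014); arXiv:1101.3160.

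\bibitem[Ou]{Ou} R.~Oudompheng, {\em Periods of an arrangement of six lines and Campedelli surfaces}, arXiv:1106.4846.

\bibitem[PR]{PR} S.~Papadakis, M.~Reid, {\em Kustin--Miller unprojection without complexes}, J. Algebraic Geom. {\bf 13} (2004), 563--577.

\bibitem[Sa]{Sa} F.~Sakai, {\em Weil divisors on normal surfaces}, Duke Math. J. {\bf 51} (1984), 877--887.

\end{thebibliography}
\end{document}
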